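\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Averages of a critical stochastic heat equation]{A short proof of the three regimes for averages of a critical long-range stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
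We consider the stochastic heat equation in dimension $d\geq3$ whose noise is white in time and has spatial covariance $\|\cdot\|^{-2}$. Kuzgun and Tao proved that the average of the solution over a ball of radius $R$ at time $t$ has Gaussian fluctuations for $t\ll R^2$, has a fixed non-degenerate law on $(0,\infty)$ for $t=cR^2$, and tends to zero for $t\gg R^2$. We give a short proof of their theorem. One explicit supersolution replaces the Fourier analysis in the central limit theorem. It also gives a rate of convergence and covers the boundary value of the coupling constant. Positivity and extinction, previously quoted from Mueller and Tribe, are proved directly from the chaos expansion.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Let $d\geq3$ and $\kappa>0$. This note concerns the stochastic heat equation (SHE)
\begin{equation}\label{eq:she}
\partial_tu(t,x)=\tfrac12\Delta u(t,x)+\kappa u(t,x)\dot F(t,x),\qquad u(0,x)=1,\quad x\in\R^d,
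\end{equation}
driven by the centered Gaussian noise with formal covariance
\[
\E\,\dot F(s,y)\dot F(t,x)=\delta(t-s)V(x-y),\qquad V(x):=\|x\|^{-2}.
\]
Put $\gamma:=\frac{d-2}{2}$. For $\kappa<\gamma$, Mueller and Tribe \cite{MT} constructed a measure-valued solution $\{u_t(\mathrm dx):t\geq0\}$ and showed that its law is unique. Write $B_R$ for the open ball of radius $R$ about the origin and $\omega_d$ for the volume of $B_1$. We give a new proof of the following result of Kuzgun and Tao.

\begin{theorem}[{\cite[Theorem 1.1]{KT}}]\label{thm:main}
Let $0<\kappa<\frac{d-2}{2}$, let $u$ solve \eqref{eq:she} in the sense of \cite{MT}, and let $t_R>0$.
\begin{enumerate}
\item\label{it:clt} If $t_R/R^2\to0$ as $R\to\infty$, then
\[
\frac{u_{t_R}(B_R)-\omega_dR^d}{\sqrt{t_R}\,R^{d-1}}\to\mathcal N(0,\sigma^2)\quad\text{in law},
\]
where
\begin{equation}\label{eq:sigma}
\sigma^2=\kappa^2\int_{B_1}\int_{B_1}\frac{\mathrm dx\dd y}{\|x-y\|^2}
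=\frac{\kappa^2\,2^{d-1}\pi^{d-\frac12}\,\Gamma(\frac{d-1}{2})}{(d-2)\,\Gamma(\frac d2)\,\Gamma(d)}.
\end{equation}
\item\label{it:scaling} If $t_R=cR^2$ with $c>0$, then $R^{-d}u_{t_R}(B_R)$ has the law of $u_c(B_1)$ for every $R>0$. The variable $u_c(B_1)$ is non-degenerate and almost surely positive.
\item\label{it:extinct} If $t_R/R^2\to\infty$ as $R\to\infty$, then $R^{-d}u_{t_R}(B_R)\to0$ in probability.
\end{enumerate}
\end{theorem}

Scaling reduces all three parts to statements about $u_t(B_1)$, and each of these follows from one observation.

For part~\eqref{it:clt}, the point is that the first Wiener chaos carries almost all of the variance as $t\to0$. Second moments evolve under $\Delta+\kappa^2V$, and
\[
e^{t}\,\|x\|^{-\gamma}e^{-\|x\|}
\]
is a supersolution of this evolution whose product with $V$ is integrable in $x$. It bounds all the chaoses at once.

For part~\eqref{it:scaling}, the solution with coupling $\kappa$ is an average of solutions with any larger admissible coupling. This makes it strictly positive.

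For part~\eqref{it:extinct}, the first chaos has size $\sqrt{\log t}$. When the probability measure is weighted by the solution, the first chaos moves by an amount of order $\log t$. This forces the solution to be small with high probability.

The proof of part~\eqref{it:clt} gives a stronger statement. Let $\mathcal W_2$ denote the quadratic Wasserstein distance. For $\kappa=\gamma$, we define $u_t(B_R)$ as the sum of the chaos series \eqref{eq:chaos}.

\begin{proposition}\label{prop:rate}
Let $0<\kappa\leq\frac{d-2}{2}$ and $\theta:=\frac{d-2}{d+2}$. There is a constant $C=C(d,\kappa)$ such that, for $0<t\leq R^2$,
\[
\mathcal W_2\left(\frac{u_t(B_R)-\omega_dR^d}{\sqrt t\,R^{d-1}},\ \mathcal N(0,\sigma^2)\right)\leq C\left(\frac{t}{R^2}\right)^{\theta/2}.
\]
\end{proposition}

\begin{remark}
The central limit theorem at $\kappa=\gamma$ and a rate of convergence are both left open in \cite[Remarks 1.3 and 1.4]{KT}. We do not claim that the exponent above is sharp, and we make no claim about uniqueness or strict positivity at $\kappa=\gamma$.
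\end{remark}

We next describe the earlier work and the sources of the ideas used here.

\subsection{Spatial averages of SPDE}
Central limit theorems for spatial averages of the SHE go back to Huang, Nualart and Viitasaari \cite{HNV}. Time-dependent averages were studied by Kim and Yi \cite{KY}. For Riesz covariances $\|\cdot\|^{-p}$ with $p<2$, Nualart and Zheng \cite{NZ} obtained the Gaussian limit by showing that the first chaos dominates.

Kuzgun and Tao \cite{KT} carried out this strategy at $p=2$. They express the variance of the $n$-th chaos as an $n$-fold Fourier integral containing a Bessel function, and divide it into two frequency regions. In each region they iterate the composition formula for Riesz kernels, with exponents chosen according to the dimension so that the bounds form a geometric series of ratio $\kappa^2/\gamma^2$. For positivity and extinction they invoke \cite[Theorems 2 and 3]{MT}.

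We keep their scaling reduction and the strategy of isolating the first chaos. The Fourier estimates are replaced by Lemma~\ref{le:barrier}, and the two theorems of \cite{MT} are not used. The only result about \eqref{eq:she} that we quote is its construction and uniqueness in law, on which the statement of Theorem~\ref{thm:main} already rests.

\subsection{Long-range SHE and related methods}
Covariances decaying like $\|x\|^{-p}$ with $2<p<d$ lead to Gaussian scaling limits at weak noise \cite{GHL}. The case $p=2$ with logarithmically attenuated noise is treated in \cite{DHL}.

The link between second moments of \eqref{eq:she} and the inverse-square potential is in \cite{MT}, where it is analyzed through Bessel processes. Power weights such as $\|x\|^{-\gamma}$ are classical for this potential; see Baras and Goldstein \cite{BG}. The idea of proving strict positivity by varying the coupling constant and applying Mehler's formula is taken from Baudoin, Chen, Chen and Kj{\ae}rsgaard \cite{BCCK}, who use it for function-valued solutions. We complete it with an analyticity argument in the spirit of Simon \cite{Simon}. The extinction proof is a form of the change-of-measure and size-biasing method for directed polymers; see Lacoin \cite{Lacoin} and Berger, Caravenna and Turchi \cite{BCT}.

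\section{Preliminaries}

\subsection{Solution theory}
Let $G_t(x)=(2\pi t)^{-d/2}e^{-\|x\|^2/2t}$. For a bounded integrable function $f$ and times $0<s_1<\dots<s_n<t$, set
\[
k^{(n)}_{t,f}(s,y):=(G_{t-s_n}*f)(y_n)\prod_{i=1}^{n-1}G_{s_{i+1}-s_i}(y_{i+1}-y_i),\qquad y\in(\R^d)^n.
\]
If $f$ is a probability density and $X$ is a Brownian motion with initial density $f$, then $k^{(n)}_{t,f}(s,\cdot)$ is the joint density of $X_{t-s_1},\dots,X_{t-s_n}$. We write $\rmE$ for expectation over Brownian motions. Define $I^{(0)}_t(f):=\int f$ and
\[
I^{(n)}_t(f):=\kappa^n\int_{0<s_1<\dots<s_n<t}\int_{\R^{nd}}k^{(n)}_{t,f}(s,y)\,F(\mathrm ds_1,\mathrm dy_1)\cdots F(\mathrm ds_n,\mathrm dy_n).
\]
Iterated integrals of different orders are orthogonal. By the It\^o isometry, two of order $n\geq1$ with kernels $k$ and $k'$ have covariance
\begin{equation}\label{eq:iso}
\int_{0<s_1<\dots<s_n<t}\int_{\R^{2nd}}k(s,y)\,k'(s,y')\prod_{i=1}^nV(y_i-y_i')\dd y\dd y'\dd s.
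\end{equation}

A solution in the sense of \cite[Section 1.2]{MT} is a continuous process of nonnegative Radon measures that satisfies the martingale problem for \eqref{eq:she}, together with first and second moment conditions. We need only the following fact, which is \cite[Theorem 1]{MT} with the construction that proves it.

\medskip
\emph{For $0<\kappa<\gamma$, all solutions of \eqref{eq:she} have the same law. Given the noise $F$, there is a solution such that, for all $t>0$ and all continuous $f$ with compact support,}
\begin{equation}\label{eq:chaos}
u_t(f)=\sum_{n=0}^\infty I^{(n)}_t(f)\quad\text{in }L^2(\Omega).
\end{equation}

We work with this solution from now on. To compute the second moments of the terms, let $P_t\phi:=G_{2t}*\phi$ be the semigroup generated by $\Delta$. For $f\geq0$, define nonnegative functions on $\R^d$ by $g(z):=\int f(x+z)f(x)\dd x$ and
\begin{equation}\label{eq:gn}
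g_0(t):=P_tg,\qquad g_{n+1}(t):=\kappa^2\int_0^tP_{t-s}\big(Vg_n(s)\big)\dd s.
\end{equation}
Then, for $n\geq1$,
\begin{equation}\label{eq:var}
\E\big[I^{(n)}_t(f)^2\big]=\int_{\R^d}g_n(t)\dd x=\kappa^2\int_0^t\int_{\R^d}Vg_{n-1}(s)\dd x\dd s.
\end{equation}
Indeed, by homogeneity we may assume $\int f=1$. If $X'$ is an independent copy of $X$, then by \eqref{eq:iso} the left side equals
\[
\kappa^{2n}\int_{0<r_1<\dots<r_n<t}\rmE\prod_{i=1}^nV(X_{r_i}-X'_{r_i})\dd r.
\]
The process $X-X'$ has initial density $g$ and transition semigroup $P_t$, so the Markov property gives the first equality. The second holds because $P_t$ preserves integrals.

\subsection{A technical lemma}
Let $\psi(x):=\|x\|^{-\gamma}e^{-\|x\|}$. Since $d-2-\gamma=\gamma>0$, both $\psi$ and $V\psi$ are integrable.

\begin{lemma}\label{le:barrier}
Let $0<\kappa\leq\gamma$. If $g\leq K\psi$ for a constant $K$, then
\[
\sum_{n=0}^\infty g_n(t)\leq Ke^t\psi\quad\text{on }\R^d\setminus\{0\},\text{ for all }t>0.
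\]
\end{lemma}

\begin{proof}
On functions of $r=\|x\|$, the Laplacian is $\partial_r^2+(2\gamma+1)r^{-1}\partial_r$. Hence
\[
\psi-\Delta\psi=\Big(\frac{\gamma^2}{r^2}+\frac1r\Big)\psi\geq\kappa^2V\psi.
\]
This also holds in the sense of distributions on $\R^d$, because the boundary terms in Green's formula on $\partial B_\eps$ are $O(\eps^\gamma)$. Therefore $\partial_s(e^sP_{t-s}\psi)\geq\kappa^2P_{t-s}(Ve^s\psi)$ for $0<s<t$. Integrating in $s$ gives
\[
P_t\psi+\kappa^2\int_0^tP_{t-s}(Ve^s\psi)\dd s\leq e^t\psi.
\]
By \eqref{eq:gn}, the partial sums $S_N:=\sum_{n<N}g_n$ satisfy $S_0=0$ and
\[
S_{N+1}(t)=P_tg+\kappa^2\int_0^tP_{t-s}\big(VS_N(s)\big)\dd s.
\]
Induction on $N$ now gives $S_N(t)\leq Ke^t\psi$.
\end{proof}

We will use the test functions $f=\1_{B_R}$ and $f=G_1$. Both satisfy the hypothesis of the lemma, so by \eqref{eq:var} their chaos series converge in $L^2$ for all $\kappa\leq\gamma$. Both are also increasing limits of nonnegative continuous functions with compact support. For $\kappa<\gamma$, identity \eqref{eq:chaos} therefore extends to them, by monotone convergence on the left and dominated convergence in \eqref{eq:iso}, summed over $n$, on the right.

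\section{Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:rate}}

In this section, $C$ denotes constants that depend only on $d$ and $\kappa$.

\subsection{Scaling, positivity and extinction}

\begin{lemma}\label{le:scaling}
For $0<\kappa\leq\gamma$ and $t,R>0$, the variables $R^{-d}u_{R^2t}(B_R)$ and $u_t(B_1)$ have the same law.
\end{lemma}

\begin{proof}
The noise $F^R(\phi):=R^{-d}F\big(\phi(\cdot/R^2,\cdot/R)\big)$ has the same covariance as $F$, since $V$ is homogeneous of degree $-2$. By Brownian scaling,
\[
k^{(n)}_{R^2t,\1_{B_R}}(R^2s,Ry)=R^{d-nd}\,k^{(n)}_{t,\1_{B_1}}(s,y).
\]
Thus, for every $n$, the variable $R^{-d}I^{(n)}_{R^2t}(\1_{B_R})$ equals $I^{(n)}_t(\1_{B_1})$ with $F^R$ in place of $F$. Summing over $n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} part~\eqref{it:scaling}]
The identity in law is Lemma~\ref{le:scaling}. The variable $u_c(B_1)$ is non-degenerate because its first chaos has positive variance by \eqref{eq:var}.

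For $0<\lambda<\gamma$, let
\[
Z_\lambda:=\sum_{n=0}^\infty(\lambda/\kappa)^nI^{(n)}_c(\1_{B_1}).
\]
This is $u_c(B_1)$ with coupling constant $\lambda$, so $Z_\lambda\geq0$. We must show that $A:=\{Z_\kappa=0\}$ has probability zero.

Fix $\lambda\in(\kappa,\gamma)$. Let $T$ be the Ornstein--Uhlenbeck operator that multiplies the $n$-th chaos by $(\kappa/\lambda)^n$, so that $TZ_\lambda=Z_\kappa$. By Mehler's formula \cite[Section 1.4.1]{Nualart}, $T$ maps nonnegative variables to nonnegative variables. Put $H:=\1_AZ_\lambda$. Expanding $H$ in chaos, and then using $0\leq H\leq Z_\lambda$, we get
\[
(\E H)^2\leq\E[H\cdot TH]\leq\E[H\cdot TZ_\lambda]=\E[HZ_\kappa]=0.
\]
So $\E[\1_AZ_\lambda]$ vanishes for all $\lambda\in(\kappa,\gamma)$. It is a power series in $\lambda$ with radius of convergence at least $\gamma$. Its constant term, which is $\omega_d\Prob(A)$, must therefore vanish.
\end{proof}

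\begin{proof}[Proof of Theorem~\ref{thm:main} part~\eqref{it:extinct}]
By Lemma~\ref{le:scaling} and the bound $\1_{B_1}\leq CG_1$, it is enough to show that $Z:=u_t(G_1)$ tends to zero in probability as $t\to\infty$. Note that $Z\geq0$ and $\E Z=1$.

Let $Y:=I^{(1)}_t(G_1)$ and $m:=\E Y^2$. The kernel of $Y$ is $h(s,y)=\kappa G_{1+t-s}(y)$. By It\^o's formula, $Y^2-m$ is the iterated integral with kernel $2h(s_1,y_1)h(s_2,y_2)$. For $f=G_1$ we may take $X_r=W_{1+r}$, where $W$ is a Brownian motion started at the origin. Applying \eqref{eq:iso} with $n=1$ and $n=2$ then gives
\begin{equation}\label{eq:bias}
\E[ZY]=m=\rmE L,\qquad\E[Z(Y^2-m)]=\rmE L^2,
\end{equation}
where
\[
L:=\kappa^2\int_1^{1+t}(G_r*V)(W_r)\dd r=\kappa^2\int_0^{\log(1+t)}\Phi(U_a)\dd a.
\]
Here we substituted $r=e^a$ and set $\Phi:=G_1*V$ and $U_a:=e^{-a/2}W_{e^a}$.

The function $\Phi$ is positive and bounded, and each $U_a$ is a standard Gaussian vector. So $m$ is a fixed positive multiple of $\log(1+t)$. The cross-covariance matrix of $U_a$ and $U_b$ is $e^{-|a-b|/2}\,\mathrm{Id}$. Expanding $\Phi$ in Hermite polynomials therefore gives $\Cov(\Phi(U_a),\Phi(U_b))\leq Ce^{-|a-b|/2}$, and hence $\Var L\leq Cm$. By \eqref{eq:bias},
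\[
\E[Z(Y-m)^2]=m+\Var L\leq Cm.
\]
Now multiply the inequality $m\leq|Y|+|Y-m|$ by $\sqrt Z$ and apply Cauchy--Schwarz:
\[
m\,\E\sqrt Z\leq\big(\E Z\cdot\E Y^2\big)^{1/2}+\big(\E[Z(Y-m)^2]\big)^{1/2}\leq C\sqrt m.
\]
Since $m\to\infty$, we conclude that $\E\sqrt Z\to0$.
\end{proof}

\subsection{Central limit theorem}

\begin{proof}[Proof of Proposition~\ref{prop:rate} and Theorem~\ref{thm:main} part~\eqref{it:clt}]
By Lemma~\ref{le:scaling}, we may assume that $R=1$ and $0<t\leq1$. Take $f=\1_{B_1}$, so that $\sigma^2=\kappa^2\int Vg$.

Suppose that a function $\phi$ satisfies $|\phi|\leq C\psi$ and $\|\phi\|_{L^1}\leq C\eps$. Splitting the integral at radius $\delta=\eps^{1/(\gamma+2)}$, and noting that $\theta=\gamma/(\gamma+2)$, we obtain
\begin{equation}\label{eq:split}
\int_{\R^d}V|\phi|\leq C\int_{B_\delta}V\psi+\delta^{-2}\|\phi\|_{L^1}\leq C\big(\delta^\gamma+\delta^{-2}\eps\big)\leq C\eps^\theta.
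\end{equation}
We apply this twice.

\smallskip
\emph{Higher chaoses.} For $s\leq1$, let $w(s):=\sum_{n\geq1}g_n(s)$. Lemma~\ref{le:barrier} gives $0\leq w(s)\leq C\psi$. Summing \eqref{eq:var} over $n\geq1$ and using the lemma again gives $\|w(s)\|_{L^1}\leq Cs\int V\psi\leq Cs$. Now sum \eqref{eq:var} over $n\geq2$ and apply \eqref{eq:split} to $w(s)$:
\begin{equation}\label{eq:higher}
\E\Big[\big(u_t(B_1)-\omega_d-I^{(1)}_t(f)\big)^2\Big]=\kappa^2\int_0^t\int_{\R^d}Vw(s)\dd x\dd s\leq Ct^{1+\theta}.
\end{equation}

\smallskip
\emph{First chaos.} The variable $t^{-1/2}I^{(1)}_t(f)$ is centered Gaussian; call its variance $\sigma_t^2$. Since $g$ is Lipschitz with compact support, $\|g(\cdot+z)-g\|_{L^1}\leq C\|z\|$, and so $\|P_sg-g\|_{L^1}\leq C\sqrt s$. Also $|P_sg-g|\leq C\psi$ for $s\leq1$, by Lemma~\ref{le:barrier}. Hence \eqref{eq:var} and \eqref{eq:split} give
\begin{equation}\label{eq:first}
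|\sigma_t^2-\sigma^2|\leq\frac{\kappa^2}{t}\int_0^t\int_{\R^d}V\,|P_sg-g|\dd x\dd s\leq Ct^{\theta/2}.
\end{equation}

By \eqref{eq:higher} and \eqref{eq:first}, the $\mathcal W_2$ distance between $t^{-1/2}(u_t(B_1)-\omega_d)$ and $\mathcal N(0,\sigma^2)$ is at most $Ct^{\theta/2}+|\sigma_t-\sigma|\leq Ct^{\theta/2}$. This proves Proposition~\ref{prop:rate}, and with it the convergence in part~\eqref{it:clt}.

Finally, we evaluate $\sigma^2$ by the same elementary computation as in \cite{KT}. For $\|z\|\leq2$, the number $g(z)$ is the volume of two equal spherical caps, namely $2\omega_{d-1}\int_{\|z\|/2}^1(1-a^2)^{(d-1)/2}\dd a$. Polar coordinates and Fubini's theorem give
\[
\int_{\R^d}Vg=2d\,\omega_d\,\omega_{d-1}\int_0^1\frac{(2a)^{d-2}}{d-2}(1-a^2)^{\frac{d-1}{2}}\dd a
=\frac{2^{d-2}d\,\omega_d\,\omega_{d-1}}{d-2}\cdot\frac{\Gamma(\frac{d-1}{2})\Gamma(\frac{d+1}{2})}{\Gamma(d)}.
\]
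Inserting $d\,\omega_d=2\pi^{d/2}/\Gamma(\frac d2)$ and $\omega_{d-1}=\pi^{(d-1)/2}/\Gamma(\frac{d+1}{2})$ yields \eqref{eq:sigma}.
\end{proof}

\end{document}
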